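\documentclass{amsart}
\usepackage{mathtools,amssymb,esint}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\En}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dist}{\mathrm d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\title[Stability of Kantorovich potentials]
{Stability of Kantorovich potentials with and without Laplacian comparison}
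\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the dependence of quadratic Kantorovich potentials on the target,
for a source density bounded above and below on a John domain. On
$\mathrm{RCD}(K,N)$ spaces, $N\ge2$, we find the optimal H\"older exponent
with respect to $W_1$ in every $L^p$ norm. It equals $1/2$ up to and
including $p=2N/(N-1)$, and then decreases to $1/(N+1)$ at $p=\infty$. The
same holds on Heisenberg groups, with the homogeneous dimension in place
of $N$. We then prove H\"older stability in the uniform norm on every
complete sub-Riemannian manifold. At arbitrary step only a logarithmic
modulus was known, and only for equiregular structures. Finally, we
construct a smooth sub-Riemannian manifold on which the exponent $1/2$
fails.
\end{abstract}
\maketitle

\section{Introduction}

Let $\rho$ be a fixed probability measure on a metric measure space
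$(X,\dist,\mm)$, and let $c=\dist^2/2$. For a target $\mu$ supported in a
compact set $Y$, denote by $\phi_\mu$ the source Kantorovich potential with
zero $\rho$-mean. This paper is about estimates of the form
\begin{equation}\label{eq:question}
 \norm{\phi_{\mu_1}-\phi_{\mu_0}}_{L^p(\rho)}\le C\,W_1^\alpha(\mu_0,\mu_1),
 \qquad \mu_0,\mu_1\in\PP(Y).
\end{equation}
Han and Zhu~\cite[Theorems~A and~B]{HZsurvey} proved \eqref{eq:question}
with $p=2$ and $\alpha=1/2$ on $\mathrm{RCD}(K,N)$ spaces and on the
Heisenberg groups $\HH^n$, for a source density bounded above and below on
a John domain. We ask which pairs $(p,\alpha)$ are possible on these
spaces, and how much geometry \eqref{eq:question} requires.

Theorem~\ref{thm:lp} answers the first question. With $Q=N$, respectively
$Q=2n+2$, the best exponent for $Q\ge2$ is
\begin{equation}\label{eq:alpha}
 \alpha(p,Q)=\min\Bigl\{\frac12,\ \frac{1+Q/p}{Q+1}\Bigr\},
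 \qquad 1\le p\le\infty,
\end{equation}
and it is attained. The two branches meet at $p_*=2Q/(Q-1)$.
Theorems~\ref{thm:sr} and~\ref{thm:failure} concern the second question.
Some H\"older exponent works on every complete sub-Riemannian manifold,
even for $p=\infty$. The exponent $1/2$ does not work on all of them, even
for $p=1$.

Both positive results start from the duality defect
(Section~\ref{sec:duality}). It controls the increments of
$\phi_{\mu_1}-\phi_{\mu_0}$ up to a nonnegative remainder. Under Laplacian
comparison, one application of the heat semigroup shows that the remainder
is quadratic on average. The resulting local estimate survives truncation,
and this gives the critical exponent $p_*$ (Section~\ref{sec:lp}). In the
presence of abnormal minimizers the remainder can be of first order. We
then prove instead that potentials are close to affine functions on most
small balls, with a power rate. The proof is an iteration on anisotropic
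boxes in a free Carnot group (Section~\ref{sec:sr}). The counterexample
occupies Section~\ref{sec:failure}.

\subsection{Previous work and the present method}

The estimate with $p=2$ and $\alpha=1/2$ is due to Delalande and
M\'erigot~\cite{DM} on convex domains, to Letrouit and M\'erigot~\cite{LM}
on Euclidean John domains, and to Kitagawa, Letrouit and
M\'erigot~\cite{KLM} on Riemannian manifolds. Han and Zhu reached RCD spaces
by heat kernel regularization, first in $L^1$~\cite{HZrcd} and then in
$L^2$~\cite{HZsurvey}. Interpolating their estimate with the Lipschitz bound
gives the exponent $1/(N+2)$ for $p=\infty$. For Euclidean sources that are
uniform on a convex body or strongly log-concave, potentials are Lipschitz
from $W_2$ to $L^2$~\cite{OpenAI,LetrouitManole,Ruan}.

The closest work is the subsequent paper of Han and
Zhu~\cite[Theorem~1.3]{HZsr}. For $p=2$ it gives the exponent $1/2$ on fat
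structures and step-two Carnot groups, and every exponent below $1/2$ on
two-generating structures. At arbitrary step it gives the modulus
$[\log(e+D/W_1)]^{-1/(2Q+4)}$, provided the structure is equiregular near
the source, with homogeneous dimension $Q$. Theorem~\ref{thm:sr} replaces
this logarithm by a power and removes equiregularity. The same paper shows
by three-atom examples that $1/2$ cannot be improved for $p=2$ in any fixed
horizontal rank at least two~\cite[Theorem~1.4]{HZsr}.

Several ideas below are borrowed. The direct use of the duality defect is
due to M\'erigot~\cite{Merigot}, who applied it to maps. Summing a mean
oscillation bound of order $\sqrt r$ over scales comes
from~\cite[Lemma~5.1]{HZsurvey}. We combine it with Hedberg's maximal
function argument and Maz'ya's truncation method; see~\cite{HK}. Comparing
two nearly affine potentials through a common approximate minimizer is the
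strategy of~\cite{HZsr}, where Dorronsoro's theorem supplies the affine
approximation. We replace that theorem by an improvement of flatness in the
style of De Giorgi, and lift to a free group in the spirit of Rothschild
and Stein~\cite{RS}. The last step of the counterexample adapts the
three-atom perturbations of~\cite{HZsr}. Rizzi and Zhang~\cite{RZ} used
smooth nonanalytic structures to violate the measure contraction property.

\section{Kantorovich duality and the main estimates}\label{sec:duality}

\subsection{Potentials and the duality defect}

Throughout, $X$ is proper and geodesic, $\mm$ has full support, $S$ is a
bounded open set carrying $\rho$, and $D=\diam(\overline S\cup Y)$. For a
bounded upper semicontinuous function $\psi$ on $Y$, put
\[
 \psi^c(x)=\min_{y\in Y}\{c(x,y)-\psi(y)\},\qquad
 \K[\psi]=\int_S\psi^c\dd\rho .
\]
The optimal cost from $\rho$ to $\mu$ is the maximum of
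$\K[\psi]+\int\psi\dd\mu$ \cite[Theorem~5.10]{Villani}. A source potential
is the transform $\psi^c$ of a maximizer. It is $D$-Lipschitz on
$\overline S$, and without changing it we may take $\psi$ to be
$D$-Lipschitz as well.

Fix $\mu_0,\mu_1\in\PP(Y)$ and such maximizers $\psi_0,\psi_1$, normalized so
that $\phi_i=\psi_i^c$ has zero $\rho$-mean. Set
\[
 w=\phi_1-\phi_0,\qquad
 I=\int_Y(\psi_1-\psi_0)\dd(\mu_1-\mu_0)\le2D\,W_1(\mu_0,\mu_1).
\]
We shall bound $w$ by powers of $I$. Taking $\mu_0=\mu_1$ then also shows
that the normalized potential is unique.

Let $\pi_i=\int\delta_x\otimes\pi_{i,x}\dd\rho(x)$ be optimal plans. The
function $\Gamma_i(x,y)=c(x,y)-\phi_i(x)-\psi_i(y)$ is nonnegative and
vanishes $\pi_i$-almost everywhere. Define the defect and the remainder by
\[
 G(x)=\sum_{i=0,1}\int\Gamma_{1-i}(x,y)\dd\pi_{i,x}(y),\qquad
 R(x,z)=\sum_{i=0,1}\int\Gamma_i(z,y)\dd\pi_{i,x}(y).
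\]

\begin{lemma}\label{lem:defect}
We have $\int G\dd\rho=I$, and $|w(z)-w(x)|\le G(x)+R(x,z)$ for
$\rho$-almost every $x$ and all $z$.
\end{lemma}

\begin{proof}
Integrating the identity
$(\Gamma_0-\Gamma_1)(x,y)=w(x)+(\psi_1-\psi_0)(y)$ against $\pi_1-\pi_0$
gives the first assertion. The identity also gives
$w(z)-w(x)\le\Gamma_0(z,y)+\Gamma_1(x,y)$ for every $y$. Integrate against
$\pi_{0,x}$, and then exchange the indices.
\end{proof}

\subsection{Assumptions and main results}

We assume that
\begin{equation}\label{eq:density}
 a_1\mm|_S\le\rho\le a_2\mm|_S,\qquad 0<a_1\le a_2<\infty,
\end{equation}
and that $S$ is an $\eta$-John domain, $0<\eta\le1$. Thus every $x\in S$ is
joined to a fixed $x_*\in S$ by a unit-speed curve $\gamma$ with
$B(\gamma(t),\eta t)\subset S$. Put $\ell_0=\diam(S)/\eta$ and
$\eta_0=\eta^2/2$. Each $x\in S$ is then the initial point of a
$1$-Lipschitz curve with
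\begin{equation}\label{eq:john}
 \gamma:[0,\ell_0]\to S,\qquad\gamma(\ell_0)=x_*,\qquad
 B(\gamma(t),\eta_0t)\subset S .
\end{equation}
Indeed, if $S\ne X$, then
$\frac\eta2\diam S\le\dist(x_*,X\setminus S)\le\diam S$, and we extend the
John curve by a constant. If $S=X$, we use a geodesic.

The first theorem uses three hypotheses. They are required for every
$r_0>0$, with constants that may depend on $r_0$.
\begin{enumerate}
\item[(H1)] On balls of radius $r\le r_0$, the measure is doubling and
$\fint_B|u-u_B|\le Cr\fint_{\kappa B}\operatorname{lip}u$ for Lipschitz $u$.
Here $\kappa\ge1$ is fixed and $\operatorname{lip}u$ is the local slope.
\item[(H2)] The Cheeger energy is quadratic. Its heat semigroup $P_t$
satisfies $P_t1=1$ and has a symmetric kernel with
$p_{s^2}(x,z)\ge1/(C\mm(B(x,s)))$ for $\dist(x,z)<s\le r_0$.
\item[(H3)] (Laplacian comparison.) For $y\in X$ and Lipschitz $\chi\ge0$
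compactly supported in $B(y,r_0)$,
$\int\langle\nabla\chi,\nabla c(\cdot,y)\rangle\dd\mm\ge-L\int\chi\dd\mm$.
\end{enumerate}

\begin{maintheorem}[Sharp $L^p$ stability]\label{thm:lp}
Assume \textup{(H1)--(H3)}, and let $\rho$ satisfy \eqref{eq:density} on a
bounded $\eta$-John domain $S$. Suppose that $Q>1$ and
$\mm(B(x,r))\ge b\,r^Q$ for $x\in S$ and $r\le D$, with $b>0$. Then
\eqref{eq:question} holds with $\alpha=\alpha(p,Q)$ for all
$1\le p\le\infty$. The constant depends only on $a_1,a_2,\eta,D,b,Q$ and the
constants in \textup{(H1)--(H3)}. This applies
\begin{enumerate}
\item[(i)] on $\mathrm{RCD}(K,N)$ spaces with $N>1$, where $Q=N$ and
$C=C(K,N,a_1,a_2,\eta,D)$;
\item[(ii)] on Carnot groups satisfying $\mathrm{MCP}(0,N)$ for some $N$, in
particular on $\HH^n$, where $Q$ is the homogeneous dimension;
\item[(iii)] on compact analytic sub-Riemannian manifolds of step two.
\end{enumerate}
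For no $p$ can $\alpha(p,Q)$ be increased on $\R^N$ with $N\ge2$, on
$\HH^n$, or in the class of $\mathrm{RCD}(0,N)$ spaces with real $N\ge2$.
\end{maintheorem}

An $\mathrm{RCD}(K,1)$ space is covered with any $Q>1$. Since $p_*>2$,
Theorem~\ref{thm:lp} contains both main theorems of~\cite{HZsurvey}.

By a \emph{sub-Riemannian manifold} we mean a connected manifold $M$ with
smooth bracket-generating vector fields $X_1,\dots,X_k$, which need not be
independent. The distance is the infimum of $\int|u|$ over curves with
$\dot\gamma=\sum u_jX_j$; we call $u$ a control. The measure $\mm$ has a
smooth positive density.

\begin{maintheorem}[H\"older stability at any step]\label{thm:sr}
Let $M$ be a complete sub-Riemannian manifold, let $\rho$ satisfy
\eqref{eq:density} on a bounded John domain $S$, and let $Y$ be compact.
Suppose that the brackets of length at most $s$ span $TM$ on $\overline S$.
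There are $\alpha=\alpha(k,s)>0$ and $C<\infty$ such that
\[
 \sup_S|\phi_{\mu_1}-\phi_{\mu_0}|\le C\,W_1^\alpha(\mu_0,\mu_1),
 \qquad\mu_0,\mu_1\in\PP(Y).
\]
\end{maintheorem}

Such an $s$ always exists by compactness, so there is no restriction on the
structure.

\begin{maintheorem}[Failure of the exponent $1/2$]\label{thm:failure}
There are a complete smooth sub-Riemannian manifold of dimension $8$ and
constant rank $4$, a bounded John domain $S$ with its normalized volume
$\rho$, and a compact set $Y$, such that
\[
 \sup_{\mu_0\ne\mu_1\in\PP(Y)}
 \frac{\norm{\phi_{\mu_1}-\phi_{\mu_0}}_{L^1(\rho)}}{W_1^{1/2}(\mu_0,\mu_1)}
 =\infty .
\]
\end{maintheorem}

\section{Stability under Laplacian comparison}\label{sec:lp}

\subsection{Verification of the hypotheses}

On RCD spaces, (H1) follows from the Bishop--Gromov inequality
and~\cite[Theorem~1.2]{Rajala}, (H2) from~\cite[Theorem~1.2]{JLZ}, and (H3)
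from~\cite[Theorem~5.14]{Gigli}. For $x\in S$, the Bishop--Gromov inequality
also gives $\mm(B(x,r))\ge C^{-1}(r/D)^N\mm(S)$, and $\mm(S)\ge1/a_2$.

On Carnot groups and compact sub-Riemannian manifolds, (H1) and a volume
lower bound are classical~\cite{NSW,Jerison}, and (H2) follows
by~\cite{Sturm}. The condition $\mathrm{MCP}(0,N)$ holds on
$\HH^n$~\cite{Juillet} and in case (iii)~\cite{BR}. It implies (H3) by the
following argument of~\cite{Gigli}. Let $A=B(y,r_0)$. There is a measure on
geodesics $\gamma:[0,1]\to X$ ending at $y$ whose marginal is $\mm|_A$ at
time $0$ and at most $(1-t)^{-N}\mm|_A$ at time $t$. For
$f=c(\cdot,y)+\eps\chi$, integrate
$f(\gamma_0)-f(\gamma_t)\le\frac12\int_0^t(|\nabla f|^2(\gamma)+|\dot\gamma|^2)$
against this measure, divide by $t$, and let $t\downarrow0$. This gives
\[
 \tfrac12\int_A\dist^2(\cdot,y)\dd\mm-\eps N\int\chi\dd\mm
 \le\tfrac12\int_A|\nabla f|^2\dd\mm .
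\]
Since $|\nabla c(\cdot,y)|\le\dist(\cdot,y)$, letting $\eps\downarrow0$
yields (H3) with $L=N$.

\subsection{A heat kernel estimate for the remainder}

Choose a smooth concave nondecreasing $\Theta$ with $\Theta(t)=t$ for
$t\le D^2/2$ and $\Theta$ constant for $t\ge2D^2$. Replace $c$ by
$\tilde c=\Theta(c)$, which changes nothing on $\overline S\times Y$. The
formulas of Section~\ref{sec:duality} now define $\phi_i$, $w$ and
$R(x,\cdot)$ on all of $X$. Each $\phi_i$ is $2D$-Lipschitz with oscillation
at most $2D^2$.

Testing (H3) with $\chi\,\Theta'(c(\cdot,y))$ and using $\Theta''\le0$, we
see that $\tilde c(\cdot,y)$ satisfies (H3) with no restriction on the
support of $\chi$. By density we may test with $P_\tau\chi$. Integration in
$\tau$ gives
\begin{equation}\label{eq:heat}
 P_t[\tilde c(\cdot,y)](x)\le\tilde c(x,y)+Lt .
\end{equation}
By separability, for almost every $x$ this holds for all $y\in X$ at once.

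\begin{lemma}\label{lem:remainder}
If $B$ has radius $r\le D$, $2\kappa B\subset S$ and $0<s\le r$, then
\[
 \fint_{\kappa B}\fint_{B(x,s)}R(x,z)\dd\mm(z)\dd\mm(x)\le\frac{Cs^2}r .
\]
\end{lemma}

\begin{proof}
Put $t=s^2$. If $\Gamma_i(x,y)=0$, then \eqref{eq:heat} gives
\[
 0\le P_t[\Gamma_i(\cdot,y)](x)\le Lt+\phi_i(x)-P_t\phi_i(x).
\]
By (H2), the inner average is at most a constant times the sum over $i$ of
these nonnegative right-hand sides. Let
$\chi=(1-\dist(\cdot,\kappa B)/r)_+$. Symmetry of the kernel gives
\[
 \int\chi(\phi_i-P_t\phi_i)\dd\mm
 =\frac12\iint(\chi(x)-\chi(z))(\phi_i(x)-\phi_i(z))\,p_t(x,z)\dd\mm\dd\mm .
\]
The product of differences is at most
$2Dr^{-1}\min\{\dist(x,z),D\}^2\le4Dr^{-1}\tilde c(z,x)$, and it vanishes
unless $x$ or $z$ lies in $2\kappa B$. By \eqref{eq:heat} with $y=x$, the
integral is at most $4DLt\,\mm(2\kappa B)/r$. Doubling concludes the proof.
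\end{proof}

\subsection{A local estimate for truncations}

Subtract from $w$ a median for $\mm|_S$. For $\lambda>0$, put
\[
 u_\lambda=\min\{\max\{w,\lambda\},2\lambda\},\qquad
 h_\lambda=G\,\mathbf1_{S\cap\{\lambda/2<w<3\lambda\}} .
\]

\begin{lemma}\label{lem:local}
If $B$ has radius $r\le D$ and $2\kappa B\subset S$, then
\[
 \fint_B|u_\lambda-(u_\lambda)_B|\dd\mm
 \le C\Bigl(r\fint_{\kappa B}h_\lambda\dd\mm\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $u=u_\lambda$ and $H=\fint_{\kappa B}h_\lambda$. Let
$0<s\le s_0:=\min\{r,\lambda/(8D)\}$ and put
$\omega(x)=\fint_{B(x,s)}|u-u(x)|\dd\mm$. Since $\Lip(w)\le4D$, the function
$u$ is constant on $B(x,s)$ unless $\lambda/2<w(x)<3\lambda$.
Lemmas~\ref{lem:defect} and~\ref{lem:remainder} therefore give
$\fint_{\kappa B}\omega\le H+Cs^2/r$.

Take balls $B_j$ of radius $s/10$ centered at a maximal $s/10$-separated
set, and a $C/s$-Lipschitz partition of unity $\chi_j$ subordinate to the
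$2B_j$. Put $u^s=\sum_ju_{B_j}\chi_j$. If $x\in\operatorname{supp}\chi_j$,
then $|u_{B_j}-u(x)|\le C\omega(x)$. By bounded overlap,
$|u^s-u|\le C\omega$ and $\operatorname{lip}u^s\le C\omega/s$. Applying (H1)
to $u^s$, we obtain
\[
 \fint_B|u-u_B|\le\frac{Cr}s\fint_{\kappa B}\omega\le C\Bigl(\frac{rH}s+s\Bigr).
\]
If $\sqrt{rH}\le s_0$, let $s\to\sqrt{rH}$. Otherwise use the trivial bound
$\fint_B|u-u_B|\le\min\{8Dr,\lambda\}\le8Ds_0$.
\end{proof}

\subsection{Summation over scales and levels}

Fix $x\in S$ and the curve \eqref{eq:john}. Put $\eps=\eta_0/(4\kappa)$,
$t_j=(1-\eps/2)^j\ell_0$ and $B_j=B(\gamma(t_j),\eps t_j)$. Then $B_0$ does
not depend on $x$, $B_{j+1}\subset2B_j$, and
$4\kappa B_j\subset S\cap B(x,2t_j)$. Let $M$ be the maximal function of
$h_\lambda$ at $x$ over radii at most $2\ell_0$. Applying
Lemma~\ref{lem:local} to the balls $2B_j$ and telescoping, we get
\[
 |u_\lambda(x)-(u_\lambda)_{B_0}|
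 \le C\sum_j\Bigl(t_j\min\bigl\{M,\ t_j^{-Q}\norm{h_\lambda}_1\bigr\}\Bigr)^{1/2}
 \le CM^{\frac{Q-1}{2Q}}\norm{h_\lambda}_1^{\frac1{2Q}} .
\]
For the last step, split the sum at $t^Q=\norm{h_\lambda}_1/M$. Both parts
are geometric because $Q>1$. The weak maximal inequality now gives
\[
 \mm\bigl(S\cap\{|u_\lambda-(u_\lambda)_{B_0}|\ge\lambda/2\}\bigr)^{2/p_*}
 \le C\lambda^{-2}\norm{h_\lambda}_1 .
\]
The set on the left contains $S\cap\{w\le0\}$ or $S\cap\{w\ge2\lambda\}$,
and the first of these has at least the measure of the second. Each point
belongs to at most three of the sets $\{2^{j-1}<w<3\cdot2^j\}$. Since
$p_*\ge2$, it follows that
\[
 \norm{w_+}_{L^{p_*}(S,\mm)}^2
 \le C\sum_{j\in\Z}4^j\,\mm\bigl(S\cap\{w\ge2^{j+1}\}\bigr)^{2/p_*}
 \le C\int_SG\dd\mm\le CI .
\]
The same argument applies to $w_-$. Returning to the normalization
$\int w\dd\rho=0$, we obtain
\begin{equation}\label{eq:critical}
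 \norm w_{L^{p_*}(\rho)}\le CI^{1/2}.
\end{equation}

By \eqref{eq:john} and the volume bound,
\begin{equation}\label{eq:corkscrew}
 \rho(B(x,2t))\ge C^{-1}t^Q\qquad(x\in S,\ 0<t\le\ell_0).
\end{equation}
Let $m=\sup_S|w|$, so that $m\le4D\diam S$. Then $|w|\ge m/2$ on a set of
$\rho$-measure at least $m^Q/C$. Hence $m^{p_*+Q}\le CI^{p_*/2}$, that is,
$m\le CI^{1/(Q+1)}$. Interpolation with \eqref{eq:critical} proves
\eqref{eq:question} with the exponent \eqref{eq:alpha}.

\subsection{Optimality of the exponents}

Let $X$ be $\R^N$, $N\ge2$, or $\HH^n$. By~\cite[Theorem~1.4]{HZsr}, there
are a fixed uniform source on a John domain and targets in a fixed compact
set with $W_1\to0$ and $\norm w_{L^2(\rho)}\ge W_1^{1/2}/C$. Together with
\eqref{eq:critical} and H\"older's inequality, this gives
$\norm w_{L^1(\rho)}\ge W_1^{1/2}/C$. So no exponent above $1/2$ is possible
for any $p$. The second branch of \eqref{eq:alpha} comes from a domain with
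two conical tips.

Let $o$ be the identity, $X_1,X_2$ orthonormal left-invariant horizontal
fields, and $x_1,x_2$ the corresponding coordinates. Put
$y'=e^{X_1+X_2}$, $y_\delta=e^{(1+\delta)X_1}$, and
\[
 F=c(\cdot,y_0)-c(\cdot,y')+\tfrac12,\qquad
 g_\delta=\delta^{-1}\bigl(c(\cdot,y_0)-c(\cdot,y_\delta)\bigr)+1+\tfrac\delta2 .
\]
The cost is smooth near $(o,y')$ and $(o,y_0)$. It dominates the Euclidean
cost of the horizontal projections, with equality at $(o,y')$ and
$(o,y_\delta)$. Hence $F(o)=g_\delta(o)=0$, $dF(o)=dx_2$ and
$dg_\delta(o)=dx_1$, and $g_\delta$ converges in $C^1$ near $o$ to some $g$.
We work in a small ball where $|g_\delta|\le1/4$, $X_2F\ge1/2$ and
$\Lip(F)\le2$.

Fix a small $t_0$, and then $z$ with $F(z)=0$ and $g(z)\ne0$, so close to
$o$ that $\dist(e^{t_0X_2},ze^{t_0X_2})<t_0/16$. Let $\rho$ be uniform on
\[
 S=\bigcup_{x\in\{o,z\}}\ \bigcup_{0<t\le t_0}B(xe^{tX_2},t/8).
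\]
This is a John domain: go to the center of the ball, follow the flow up to
time $t_0$, and then go to $e^{t_0X_2}$. On the ball with parameter $t$ we
have $t/4\le F\le3t$. Thus $m=\rho(F<\delta)\le C\delta^Q$, while
$S\cap\{F<\delta/2\}$ contains a ball of radius $\delta/64$ within distance
$\delta$ of each tip.

Take $\mu_0=(1-m)\delta_{y'}+m\delta_{y_0}$ and
$\mu_1=(1-m)\delta_{y'}+m\delta_{y_\delta}$, so that $W_1\le C\delta^{Q+1}$.
By continuity, some $b\in[3\delta/4,5\delta/4]$ satisfies
$\rho(F<b+\delta g_\delta)=m$. Up to constants, the potentials are
\[
 c(\cdot,y_0)-\max\{F,\delta\}\qquad\text{and}\qquad
 c(\cdot,y_0)-\max\{F,b+\delta g_\delta\}.
\]
On $\{F<\delta/2\}$ their difference is a constant minus $\delta g_\delta$.
Whatever the normalization, $|w|\ge|g(z)|\delta/4$ on one of the two small
balls. Therefore
\[
 \norm w_{L^p(\rho)}\ge C^{-1}\delta^{1+Q/p}\ge C^{-1}W_1^{(1+Q/p)/(Q+1)} .
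\]
For real $N>2$, perform the planar construction, where $F=x_2$, in the
$\mathrm{RCD}(0,N)$ space $\R\times[0,\infty)$ with measure
$x_2^{N-2}\dd x$. The volume estimates then hold with $Q=N$. The first
branch is optimal because $\R^2$ is $\mathrm{RCD}(0,N)$. This completes the
proof of Theorem~\ref{thm:lp}.

\section{Stability on sub-Riemannian manifolds}\label{sec:sr}

\subsection{Boxes in a free Carnot group}

Let $\GG$ be the free Carnot group of rank $k\ge2$ and step $\sigma$, with
identity $o$ and homogeneous dimension $\nu$. Write $B_r=B(o,r)$, $\nabla$
for the horizontal gradient, and $\pi:\GG\to\R^k$ for the horizontal
projection. Integrals refer to Haar measure.

Because $\GG$ is free, every $A\in GL(k)$ extends to an automorphism that
replaces a control $v$ by $Av$. In particular, $A'B_1\subset AB_\lambda$
whenever $\norm{A^{-1}A'}\le\lambda$. For a unit vector $p$ and
$r,\theta\in(0,1]$, let $A(p,r,\theta)$ multiply $p$ by $r$ and $p^\perp$ by
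$r\theta$. Our boxes are the sets $xAB_\lambda$.

Let $f$ be Lipschitz on $\GG$, and let $\ell\ge0$ be a bounded Borel
function on an open set $\Omega$. We call $(f,\ell)$ \emph{ascending} on
$\Omega$ if, for every $x\in\Omega$,
\begin{enumerate}
\item[(a)] $f(z)\ge f(x)-\ell(x)\dist(x,z)$ for all $z\in\GG$;
\item[(b)] some unit-speed horizontal curve $\gamma:[0,1]\to\GG$ starting at
$x$ satisfies $f(\gamma(t))\ge f(x)+\ell(x)t$ for all $t$.
\end{enumerate}
By (a), $|\nabla f|\le\ell$ almost everywhere in $\Omega$. The \emph{excess}
of an open set $E\subset\Omega$ is
\[
 \ex(E)=\sup_E\ell-\Bigl|\fint_E\nabla f\Bigr|\ge0 .
\]
A \emph{configuration} consists of $x\in\GG$, $A=A(p,r,\theta)$, an
ascending pair on $xAB_3$, and a number $L>0$ with $\ell\le L$ there. We
associate with it
\[
 a=\theta\sqrt L,\qquad \En=\fint_{xAB_3}(L-p\cdot\nabla f).
\]
Note that $\ex(E)\le\fint_E(L-p\cdot\nabla f)$ for $E\subset xAB_3$.

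\subsection{Improvement of flatness}

The point of the next lemma is its uniformity in $\theta$.

\begin{lemma}\label{lem:flat}
For $M,\delta>0$ there is $\kappa_0>0$ with the following property. For
every configuration with $\En\le Ma^2$, some $\kappa\in[\kappa_0,1/3]$
satisfies
\[
 \fint_{xAB_2}\ex(zAB_{3\kappa})^{1/2}\dd z\le\delta a .
\]
\end{lemma}

\begin{proof}
\emph{Normalization and compactness.} We may assume $L=1$, $x=o$ and
$p=e_1$. Write vectors as $\xi=(\xi_1,\xi')$. Suppose that the $n$th
configuration of a sequence violates the conclusion with $\kappa_0=1/n$. Put
\[
 u_n(g)=\frac{f_n(A_ng)-r_n\pi_1(g)}{r_n\theta_n^2},\qquad
 m_n(\xi)=(1+\theta_n^2\xi_1,\ \theta_n\xi'),
\]
so that $(\nabla f_n)\circ A_n=m_n(\nabla u_n)$. From $|\nabla f_n|\le1$ we
get $|\nabla'u_n|^2\le-2X_1u_n$ on $B_3$, and $\fint_{B_3}(-X_1u_n)\le M$.
So $\nabla u_n$ is bounded in $L^1(B_3)$. We use the Poincar\'e inequality
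and the compact embedding in $L^1_{\mathrm{loc}}$ for functions of bounded
horizontal variation~\cite{GN}. After subtracting constants and passing to a
subsequence, $u_n\to u$ in $L^1_{\mathrm{loc}}(B_3)$, the measures
$\nabla u_n\dd g$ converge weakly to $Du$, and $|\nabla u_n|\dd g$ converge
weakly to a finite measure $\varpi$.

Almost every $z\in B_2$ has the following two properties. There is
$\xi\in\R^k$ with $|Du-\xi\dd g|(zB_\kappa)=o(\kappa^\nu)$ as $\kappa\to0$,
and $\varpi$ gives no mass to spheres of rational radius about $z$. Fix such
a point and a large $\Lambda$, to be chosen depending only on $\xi$. Below,
$\kappa$ is rational, and $o(1)$ tends to zero when first $n\to\infty$ and
then $\kappa\to0$. By the Poincar\'e inequality, for suitable constants
$c_\kappa$,
\begin{equation}\label{eq:l1flat}
 \fint_{zB_{2\Lambda\kappa}}|u_n-\xi\cdot\pi-c_\kappa|=o(1)\kappa,\qquad
 \fint_{zB_{3\kappa}}\nabla u_n=\xi+o(1).
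\end{equation}

\emph{Uniform closeness.} The fields with controls $(1,v')$, $|v'|\le1$,
are bracket generating. By Krener's theorem~\cite[Theorem~8.1]{AS}, the
points that they reach from $o$ in time at most $1$ contain a nonempty open
set $O\subset B_2$. Let $h$ lie in the dilate $O_\tau$ of $O$ by $\tau$. Then
$\pi_1(h)\le\tau$ and
$\dist(o,A_nh)\le r_n\pi_1(h)(1+\theta_n^2)^{1/2}$. So (a) gives
$u_n(yh)\le u_n(y)+\tau/2$ whenever $y,yh\in B_3$. Averaging in $h$,
\[
 \fint_{yO_\tau}u_n-\frac\tau2\le u_n(y)\le\fint_{yO_\tau^{-1}}u_n+\frac\tau2 .
\]
Take $\tau=\eps\kappa$, use \eqref{eq:l1flat}, and let $\eps\to0$ last. This
shows that
\begin{equation}\label{eq:uniflat}
 \osc_{zB_{\Lambda\kappa}}(u_n-\xi\cdot\pi)=o(1)\kappa .
\end{equation}

\emph{An upper bound for the slope.} We drop the index $n$ and write
$m=m_n(\xi)$. Let $y\in A(zB_{3\kappa})$ satisfy $\ell(y)\ge|m|$, and let $v$
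be the control of the curve $\gamma$ given by (b) at $y$. As long as
$t\le\kappa r$ and $\gamma([0,t])\subset A(zB_{\Lambda\kappa})$,
\eqref{eq:uniflat} gives
\begin{equation}\label{eq:ray}
 \ell(y)\,t\le\int_0^tm\cdot v+o(1)\kappa r\theta^2 .
\end{equation}
Here $\ell(y)\ge1-\theta^2|\xi|$. Since $v_1\le1-|v'|^2/2$, we also have
$m\cdot v\le1-|v'|^2/4+\theta^2(|\xi|+|\xi|^2)$. Hence
$\int_0^t|v'|^2\le C_\xi\kappa r\theta^2$, and $A^{-1}\gamma|_{[0,t]}$ has
length at most $(1+C_\xi^{1/2})\kappa$. With $\Lambda=5+C_\xi^{1/2}$, the
curve cannot leave the box before time $\kappa r$. Taking $t=\kappa r$ in
\eqref{eq:ray}, we conclude that
\[
 \sup_{A(zB_{3\kappa})}\ell\le|m_n(\xi)|+o(1)\theta^2 .
\]

\emph{Conclusion.} The functions $\theta_n^{-2}|m_n(\cdot)|$ are locally
Lipschitz, uniformly in $n$. Indeed, the derivative in $\xi_1$ is at most
$1$. The derivative in $\xi'$ is at most $2|\xi'|$ if
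$\theta_n^2|\xi_1|\le1/2$, and at most
$\theta_n^{-1}\le(2|\xi_1|)^{1/2}$ otherwise. By \eqref{eq:l1flat} and the
preceding step,
\[
 e_{n,\kappa}(z):=\theta_n^{-2}\ex\bigl(A_n(zB_{3\kappa})\bigr)=o(1)
\]
for almost every $z\in B_2$. Moreover
$\int_{B_2}e_{n,\kappa}\le\int_{B_3}(-X_1u_n)\le M|B_3|$, so the functions
$e_{n,\kappa}^{1/2}$ are uniformly integrable. Fatou's lemma gives
$\lim_\kappa\limsup_n\int_{B_2}e_{n,\kappa}^{1/2}=0$. This contradicts the
choice of the sequence.
\end{proof}

\subsection{Power decay of the excess}

\begin{proposition}\label{prop:decay}
There are $\beta,C>0$, depending only on $\GG$, such that every ascending
pair on $B_3$ with $\ell\le1$ satisfies
\[
 \fint_{B_1}\ex(zB_\varrho)^{1/2}\dd z\le C\varrho^\beta,\qquad0<\varrho\le1 .
\]
\end{proposition}

\begin{proof}
Put $e_\varrho(z)=\ex(zB_\varrho)^{1/2}$. For $0<\tau\le1$, let $\Psi(\tau)$
be the least constant such that
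\begin{equation}\label{eq:psi}
 \fint_{xAB_1}e_\varrho\le\Psi(\tau)\Bigl(a+\frac\En a\Bigr)
\end{equation}
for all configurations and all $\varrho\le\tau r\theta$. Since
$B_\varrho\subset AB_1$, we have $\fint_{xAB_1}e_\varrho^2\le3^\nu\En$. So
$\Psi$ is finite and nondecreasing. It suffices to prove
\begin{equation}\label{eq:recursion}
 \Psi(\tau)\le\tfrac12\Psi(C\tau),\qquad\tau\le1/C .
\end{equation}
Then $\Psi(\tau)\le C\tau^\beta$, and we take $r=\theta=L=1$ in
\eqref{eq:psi}.

We first record a change of boxes. Suppose that $zAB_{3\kappa}\subset xAB_3$
and $\ell\le L'$ on $zAB_{3\kappa}$. Let $A'=A(p',r',\theta')$ satisfy
$\norm{A^{-1}A'}\le\kappa/2$, and put $a'=\theta'\sqrt{L'}$. If
$\varrho\le\tau'r'\theta'$, then
\begin{equation}\label{eq:change}
 \fint_{zAB_\kappa}e_\varrho\le3^\nu\Psi(\tau')
 \Bigl(a'+\frac1{a'}\fint_{zAB_{3\kappa}}(L'-p'\cdot\nabla f)\Bigr).
\end{equation}
To see this, put $E=zAB_\kappa$. By Fubini's theorem,
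$\int_Ee_\varrho\le\int_{EA'B_1}\fint_{yA'B_1}e_\varrho\dd y$. Apply
\eqref{eq:psi} to each box $yA'B_1$, and use Fubini's theorem again with
$EA'B_4\subset zAB_{3\kappa}$.

Fix $M=4\cdot9^{\nu+1}$ and $\delta=6^{-\nu}/8$, and let
$\varrho\le\tau r\theta$.

\emph{Case $\En>Ma^2$.} We widen the box. Take $z=x$, $\kappa=1$, $p'=p$,
$L'=L$, $\theta'=(\En/2L)^{1/2}\in[\theta,1]$ and $r'=r\theta/(2\theta')$.
Then \eqref{eq:change} gives
\[
 \fint_{xAB_1}e_\varrho\le3^{\nu+1}\Psi(2\tau)\sqrt\En
 \le\tfrac12\Psi(2\tau)\,\En/a .
\]

\emph{Case $\En\le Ma^2$.} Take $\kappa$ from Lemma~\ref{lem:flat}. For
$z\in xAB_2$, write $E_z=zAB_{3\kappa}$ and $m=\fint_{E_z}\nabla f$. Set
\[
 p'=\frac m{|m|},\qquad L'=\sup_{E_z}\ell+\delta^2a^2,\qquad
 a'^2=L'-|m|=\ex(E_z)+\delta^2a^2,
\]
with $p'=p$ if $m=0$. Then $\theta'=a'/\sqrt{L'}$ lies in
$[\delta\theta/\sqrt2,1]$. We claim that $|p'-p|+\theta'\le C_2\theta$, with
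$C_2$ depending only on $\GG$. We have $L-p\cdot m\le C_1L\theta^2$, where
$C_1=M\kappa_0^{-\nu}$. The claim is trivial if $C_1\theta^2>1/2$. Otherwise
$L'\ge|m|\ge L/2$, and the claim follows from
\[
 \tfrac12|m|\,|p'-p|^2=|m|-p\cdot m\le C_1L\theta^2,\qquad
 a'^2\le(C_1+1)L\theta^2 .
\]
Hence $\norm{A^{-1}A'}\le(1+C_2)r'/r$. Choose $r'=\kappa r/(2+2C_2)$. Then
$r'\theta'\ge r\theta/C_3$, and \eqref{eq:change} gives
$\fint_{zAB_\kappa}e_\varrho\le2\cdot3^\nu\Psi(C_3\tau)\,a'$. Averaging over
$z\in xAB_2$ and using Lemma~\ref{lem:flat},
\[
 \fint_{xAB_1}e_\varrho\le2\cdot6^\nu\Psi(C_3\tau)\cdot2\delta a
 =\tfrac12\Psi(C_3\tau)\,a .
\]
The two cases prove \eqref{eq:recursion}.
\end{proof}

\subsection{Functions with common supporting cones}

\begin{proposition}\label{prop:cones}
Let $F_0,F_1:B_3\to\R$ and $0<\eps\le1$. Suppose that for every $x\in B_3$
there are $\ell_x\in[0,1]$ and $y_x\notin B_4$ such that, on $B_3$ and for
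$i=0,1$,
\[
 F_i+\eps\ge k_{i,x}:=F_i(x)+\ell_x\bigl(\dist(x,y_x)-\dist(\cdot,y_x)\bigr).
\]
Then $\osc_{B_{1/2}}(F_1-F_0)\le C\eps^{\beta'}$, where $C$ and
$\beta'\in(0,1]$ depend only on $\GG$.
\end{proposition}

\begin{proof}
Let $J$ be a finite $\eps$-net of $B_3$, and put
\[
 f_i=\max_{x\in J}k_{i,x},\qquad f=\max_{x\in J}\tfrac12(k_{0,x}+k_{1,x}).
\]
Let $\ell(z)$ be the largest $\ell_x$ among the indices that realize $f(z)$.
Then $(f,\ell)$ is ascending on $B_3$: for (b), follow a geodesic towards
$y_x$. If $\dist(x,z)\le\eps$, the hypothesis at $z$ gives
$k_{i,x}(z)\ge F_i(z)-3\eps$. So on $B_3$ we have $|f_i-F_i|\le3\eps$ and
$0\le\frac12(f_0+f_1)-f\le4\eps$. An index that realizes $f(z)$ therefore
realizes both $f_i(z)$ up to $8\eps$, and
\[
 f_i(z')\ge f_i(z)-\ell(z)\dist(z,z')-8\eps .
\]

Let $\varrho=\sqrt\eps$, $E=zB_\varrho$ with $z\in B_1$, and $L=\sup_E\ell$.
On $E$, each $f_i$ is within $8\eps$ of the $L$-Lipschitz function
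$\sup_{y\in E}\{f_i(y)-L\dist(y,\cdot)\}$. Integration by parts against
radial cutoffs shows that $|\fint_E\nabla h|\le C\varrho^{-1}\sup_E|h|$ for
Lipschitz $h$. Hence the means $m_i=\fint_E\nabla f_i$ satisfy
\[
 |m_i|\le L+C\varrho,\qquad\tfrac12|m_0+m_1|\ge L-\ex(E)-C\varrho .
\]
The parallelogram identity gives $|m_1-m_0|^2\le C(\ex(E)+\varrho)$. Put
$W=f_1-f_0$ and $\beta_1=\min\{\beta/2,1/4\}$. By
Proposition~\ref{prop:decay},
$\int_{B_1}|\fint_{zB_\varrho}\nabla W|\dd z\le C\eps^{\beta_1}$. Since
$|\nabla W|\le2$, it follows that
\[
 \Bigl|\int\zeta\,\nabla W\Bigr|\le C\eps^{\beta_1}(\norm\zeta_\infty+\Lip\zeta)
\]
for Lipschitz $\zeta$ supported in $B_1$.

Let $\chi_\tau$ be the dilate of a smooth mollifier, supported in $B_\tau$
with $\tau\le1/2$, and put $W^\tau(x)=\int W(gx)\chi_\tau(g)\dd g$. Then
$\nabla W^\tau(x)=\int\chi_\tau(zx^{-1})\nabla W(z)\dd z$. On $B_{1/2}$ we
obtain $|\nabla W^\tau|\le C\tau^{-\nu-\sigma}\eps^{\beta_1}$. Also
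$|W^\tau-W|\le C\tau^{1/\sigma}$ there, because
$\dist(x,gx)\le C\tau^{1/\sigma}$ for $g\in B_\tau$. Choosing $\tau$ as a
small power of $\eps$ completes the proof.
\end{proof}

\subsection{Lifting the potentials}

We now prove Theorem~\ref{thm:sr}. After adding a zero field if necessary,
$k\ge2$. Near $\overline S$, the distance is bounded by a constant times the
$(1/s)$th power of a Riemannian distance~\cite{NSW}. So
\eqref{eq:corkscrew} holds with $Q=s\dim M$, and $\dim M\le k+\dots+k^s$.

The function $g=\min_{y\in Y}(\Gamma_0+\Gamma_1)(\cdot,y)$ is $4D$-Lipschitz
on $S$, and $0\le g\le G$ almost everywhere. By Lemma~\ref{lem:defect} and
\eqref{eq:corkscrew},
\begin{equation}\label{eq:gap}
 \sup_Sg\le CI^{1/(Q+1)} .
\end{equation}
Let $r$ be small with $\sup_Sg\le r^2$. We claim that
\begin{equation}\label{eq:step}
 |w(x)-w(x_0)|\le Cr^{1+\beta'}\quad
 \text{if }B(x_0,3r)\subset S\text{ and }\dist(x,x_0)<r/2 .
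\end{equation}

Take $\GG$ of step $\sigma=2s$, and write $\dist_\GG$ for its distance. For
a control $u$, let $x_0\cdot u$ be the endpoint in $M$ of the curve from
$x_0$ with control $ru$. Suppose that $u,u'$ have length at most $40$ and
steer $o$ to the same point of $\GG$. Then their iterated integrals agree up
to order $\sigma$~\cite[Chapter~7]{FV}. By Taylor's formula, $x_0\cdot u$
and $x_0\cdot u'$ differ by $O(r^{\sigma+1})$ in coordinates, and so
\begin{equation}\label{eq:taylor}
 \dist(x_0\cdot u,x_0\cdot u')\le Cr^2 .
\end{equation}
For $z\in B_{12}$, choose a minimizing control $u_z$ from $o$ to $z$, and put
$\Phi(z)=x_0\cdot u_z$. Concatenation and \eqref{eq:taylor} give
\begin{equation}\label{eq:lift}
 \dist(\Phi(z),\Phi(z'))\le r\,\dist_\GG(z,z')+Cr^2 .
\end{equation}

We check that $F_i=-(rD)^{-1}\phi_i\circ\Phi$ satisfy the hypothesis of
Proposition~\ref{prop:cones} with $\eps=Cr$. Let $z,z'\in B_3$, and put
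$x=\Phi(z)$ and $x'=\Phi(z')$. Choose $y\in Y$ that realizes $g(x)$, and put
$l=\dist(x,y)\le D$. Since $\dist(x,x')\le6r$,
\[
 \phi_i(x')\le\phi_i(x)+r^2+c(x',y)-c(x,y)
 \le\phi_i(x)+l\bigl(\dist(x',y)-l\bigr)+19r^2 .
\]
If $l\le8r$, take $\ell_z=0$. Otherwise take $\ell_z=l/D$, and follow a
minimizing geodesic from $x$ to $y$ for length $8r$, reaching a point $x^+$.
Its control, divided by $r$, steers $z$ to a point $y_z$ with
$\dist_\GG(z,y_z)\le8$, and $\dist(x^+,\Phi(y_z))\le Cr^2$ by
\eqref{eq:taylor}. By \eqref{eq:lift}, $\dist_\GG(z,y_z)\ge8-Cr$, so
$y_z\notin B_4$. By \eqref{eq:lift} again,
\[
 \dist(x',y)-l\le\dist(x',x^+)-8r
 \le r\bigl(\dist_\GG(z',y_z)-\dist_\GG(z,y_z)\bigr)+Cr^2 .
\]
This verifies the hypothesis. Hence
$\osc_{B_{1/2}}w\circ\Phi\le Cr^{1+\beta'}$. By \eqref{eq:taylor}, every
point of $B(x_0,r/2)$ is within $Cr^2$ of $\Phi(B_{1/2})$, and
\eqref{eq:step} follows.

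Now follow the curve \eqref{eq:john} from any $x\in S$. Up to time
$3r/\eta_0$, the function $w$ changes by at most $Cr$. The rest of the curve
consists of at most $C/r$ steps to which \eqref{eq:step} applies. Thus
$|w(x)-w(x_*)|\le Cr^{\beta'}$. With \eqref{eq:gap}, this gives
$\sup_S|w|\le CI^{\beta'/(2Q+2)}$ for small $I$. For other $I$ the bound
follows from $|w|\le2D^2$. Theorem~\ref{thm:sr} is proved.

\section{Failure of the square-root estimate}\label{sec:failure}

We build thin slabs across which mass is hard to exchange. In each slab, a
path must adjust one vertical coordinate before it reaches the target. It
can do so cheaply only just after its start, and only away from certain
hyperplanes. Optimal paths are therefore repelled from these hyperplanes.

\subsection{The manifold and the source}

Let $M=(\R/40\Z)\times\R^7$, with coordinates $a\in(-20,20]$ and
$t,q,z_0,\dots,z_4$, origin $o$, and Lebesgue measure. Let
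$\chi:\R/40\Z\to[0,1]$ be smooth, with zero set $[-1,1]$ and $\chi=1$ for
$|a|\ge2$. Choose closed intervals $J_n$ of lengths $h_n$, accumulating only
at $0$, and cutoffs $0\le\chi_n\le1$ with disjoint supports in $(0,1)$ and
$\chi_n=1$ on $J_n$. Put $\lambda_n=(n/h_n)^{15}$. Take $\eps_n>0$ so small
that
\[
 \omega(a,t)=\sum_n\eps_n\chi_n(a)\,2^{-\lambda_nt}
\]
converges in $C^\infty_{\mathrm{loc}}$. The orthonormal frame is
$X_1=\partial_t$, $X_2=\partial_a$, and
\[
 X_3=\partial_{z_0}+(1-\chi)\sum_{k=1}^4a^k\partial_{z_k},\qquad
 X_4=\partial_q+\sum_{k=1}^4\bigl(\chi t^k+\omega ka^{k-1}\bigr)\partial_{z_k}.
\]
Where $\chi=0$, the brackets of $X_2$ and $X_3$ generate
$\partial_{z_1},\dots,\partial_{z_4}$. Where $\chi>0$, those of $X_1$ and
$X_4$ do. The coefficients are bounded for bounded $t$, so $M$ is complete.

Let $\mathcal A$ be the circle on which all coordinates other than $a$
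vanish. Put
\[
 S=\{|a|<19,\ \dist(\cdot,\mathcal A)<1/4\},\qquad Y=\overline B(o,30).
\]
On $\{|a|\ge2\}$ the structure is the product of the $a$-axis and a fixed
structure on $\R^7$, so the ends $S\cap\{|a|\ge15\}$ are metric products.
The domain $S$ is John: move to $\mathcal A$ along a geodesic, decreasing
$|a|$ at the same speed if $|a|\ge16$, and then follow $\mathcal A$ to $o$.

Let $y_\pm$ and $y_\tau$ be the points of $\mathcal A$ with $a=\pm18$ and
$a=20-\tau$, for small $\tau\ge0$. At points of $S$ with $a=\pm(19-s)$ and
$0<s\le4$, the product structure gives
\begin{equation}\label{eq:ends}
 c(\cdot,y_\tau)-c(\cdot,y_\pm)=(2\mp\tau)(s\mp\tau/2).
\end{equation}
On $S\cap\{|a|\le15\}$ we have $\dist(\cdot,y_\tau)\ge20-\tau-|a|$ and
$\min_\pm\dist(\cdot,y_\pm)\le\frac{37}2-|a|$. Hence
\begin{equation}\label{eq:middle}
 c(\cdot,y_\tau)\ge\min_\pm c(\cdot,y_\pm)+1\qquad\text{on }S\cap\{|a|\le15\}.
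\end{equation}

\subsection{A perturbation with small concavity gap}

Fix a large $n$ and write $\lambda,\eps,h$ for $\lambda_n,\eps_n,h_n$. Let
$\theta>0$ be small depending on $n$. Constants $C$ depend on neither $n$
nor $\theta$. Put
\[
 L=10\sqrt\lambda\,\theta,\quad N=\lfloor h/L\rfloor,\quad
 \theta'=\lambda^{-1/3}\theta,\quad T=\lambda^{-9/10},\quad
 \varsigma=\theta'^2/4,\quad\delta=N\varsigma .
\]
Note that $\delta\to0$ as $\theta\to0$. Place in $J_n$ adjacent closed
intervals of length $L$, called blocks, with centers $\bar a_1,\dots,\bar a_N$.
Over $J_n$, the function $\zeta_j=\sum_{k=0}^4\binom4k(-\bar a_j)^{4-k}z_k$
satisfies
\begin{equation}\label{eq:zeta}
 X_1\zeta_j=X_2\zeta_j=0,\qquad X_3\zeta_j=(a-\bar a_j)^4,\qquad
 X_4\zeta_j=4\omega\,(a-\bar a_j)^3 .
\end{equation}
Put $\beta(t)=\eps\theta^42^{-\lfloor\lambda(t-1)\rfloor}$. Let $Z$ be the
compact set of points of $Y\cap\{t\ge1/2,\ |a|\le39/2\}$ such that either
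$a$ is not interior to the union of the blocks, or $a$ lies in the $j$th
block and $\zeta_j\in\beta(t)\Z$.

On $Z\cup\{y_\pm\}$, define $\psi=t-1/2$ on $Z$ and $\psi(y_\pm)=10$. Let
$v(y)$ be the number of centers $\bar a_j\le a(y)$; this function is upper
semicontinuous on that set. Put $\phi=\psi^c$, and let $\mu$ be the image of
$\rho$ under a Borel selection $\mathsf T$ of minimizers. Then $\psi$ is a
dual maximizer for $\mu$. On $S\cap\{\pm a\ge15\}$, the minimizer is $y_\pm$,
and every other target is worse by at least $1$.

\begin{lemma}\label{lem:barrier}
We have
$\K[\psi]-\varsigma\int v\dd\mu-\K[\psi+\varsigma v]\le\kappa_n\delta^2$,
where $\kappa_n=C/n$.
\end{lemma}

\begin{proof}
If $y$ minimizes for $\psi+\varsigma v$ at $x$, then
\[
 \psi^c(x)-\varsigma v(\mathsf Tx)-(\psi+\varsigma v)^c(x)
 \le\varsigma\bigl(v(y)-v(\mathsf Tx)\bigr).
\]
Call $x$ \emph{exceptional} if some minimizer $y$, for $\psi$ or for
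$\psi+\varsigma v$, has $v(y)\ne v(x)$. We show that always
$|v(y)-v(x)|\le1$, and that the exceptional points lie in a set of measure
at most $CN\theta'T$. The left side in the lemma is then at most
\[
 C\varsigma N\theta'T\le\frac{CTL}{h\theta'}\,\delta^2
 \le\frac{C\lambda^{-1/15}}h\,\delta^2=\frac Cn\,\delta^2 .
\]

\emph{Energy bounds.} For $y\in Z$ we have
$c(x,y)-\psi(y)=-t(x)+\min E$, where the minimum is over controls on $[0,1]$
that steer $x$ to $y$, and
\[
 E=\frac12\int_0^1\bigl((u_1-1)^2+u_2^2+u_3^2+u_4^2\bigr)\dd s .
\]
If $a(x)$ lies in no block, the control $(1,0,0,0)$ reaches $Z$ with $E=0$.
Suppose that $a(x)$ lies in the $j$th block, and put
$\omega_0=\eps2^{-\lambda t(x)}$. Then
$\omega_0\theta^4\le\beta(t(x)+1)\le2\omega_0\theta^4$. Keep $u_1=1$. During
$[0,1/\lambda]$, move $a$ by at most $\theta$ away from $\bar a_j$, so that
$|a-\bar a_j|\ge\theta$. During $[1/\lambda,2/\lambda]$, a constant
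$|u_4|\le\lambda\theta$ brings $\zeta_j$ into $\beta(t(x)+1)\Z$, by
\eqref{eq:zeta}. In both cases we reach $Z$ with $E\le\lambda\theta^2$ and
without changing $v$.

It follows that $y_\pm$ can be a minimizer only if $\pm a(x)\ge13$, and then
$v(y_\pm)=v(x)$. A minimizing path to $Z$ satisfies
$E\le\lambda\theta^2+\varsigma(1+\sqrt{2E}/L)$, and hence
$E\le2\lambda\theta^2$. Along it, $a$ and $t-s$ vary by at most $L/5$. Thus
$|v(y)-v(x)|\le1$. If $x$ is exceptional, the path stays inside one block
and meets its center $\bar a_j$.

\emph{A replacement principle.} Write $b(s)=a(\gamma(s))-\bar a_j$ along
such a path $\gamma$. By symmetry, and ignoring a null set, we may assume
$b_0:=b(0)>0\ge b(1)$. Let $\tilde b$ be absolutely continuous, with
$\tilde b(0)=b_0$ and $|b|\le\tilde b<L/2$. Use the control
$(u_1,\dot{\tilde b},u_3b^4/\tilde b^4,u_4b^3/\tilde b^3)$, where $0/0=0$. By
\eqref{eq:zeta}, the new path has the same $t$ and $\zeta_j$. So it ends in
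$Z$ with the same value of $\psi$, and $v$ changes by at most $1$. Minimality
gives
\begin{equation}\label{eq:replace}
 \int_0^1\bigl(\dot b^2-\dot{\tilde b}^2\bigr)\dd s\le2\varsigma=\theta'^2/2 .
\end{equation}
If $b(s_0)\ge\theta'$ for some $s_0$, take $\tilde b=|b|$ before $s_0$ and
$\tilde b=\max\{|b|,\theta'\}$ afterwards. The integral in
\eqref{eq:replace} is then at least $\theta'^2$, a contradiction. So
$b<\theta'$ throughout.

\emph{Paths that cross quickly.} Suppose that $b$ reaches $-\theta'$ by time
$T$. Take $\tilde b=F(b)$, where $F$ is continuous, affine on
$[-\theta',b_0]$, and equal to $|\cdot|$ elsewhere. On that interval
$1-F'^2=4b_0\theta'/(\theta'+b_0)^2$. By the Cauchy--Schwarz inequality, the
integral in \eqref{eq:replace} is at least $4b_0\theta'/T$. Hence
$b_0\le\theta'T$. Such points $x$ fill a set of measure at most $C\theta'T$.

\emph{Paths that stay near the center.} Otherwise $|b|<\theta'$ on $[0,T]$.
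Along the path, $\omega\le2\omega_02^{-\lambda s}$, and $u_3,u_4$ have $L^2$
norm at most $2\sqrt\lambda\,\theta$. By \eqref{eq:zeta}, the change of
$\zeta_j$ is at most
\[
 C\omega_0\theta'^3\theta+C\omega_0L^32^{-\lambda T}\sqrt\lambda\,\theta
 +CL^4\sqrt\lambda\,\theta\le\frac{C\omega_0\theta^4}\lambda .
\]
For the third term we used that $\theta$ is small depending on $n$. Put
$\beta_x=\beta(t(x)+1)/2$. The endpoint has $\zeta_j\in\beta_x\Z$, so
$\zeta_j(x)$ is within $C\beta_x/\lambda$ of $\beta_x\Z$. Integrating first
in $z_4$ and using $b_0<\theta'$, we find that these points fill a set of
measure at most $C\theta'/\lambda\le C\theta'T$. Summing over the $N$ blocks
completes the proof.
\end{proof}

\subsection{From the concavity gap to the Wasserstein distance}

Put $m=2\kappa_n\delta$ and $\mu'=\mu+m(\delta_{y_+}-\delta_{y_-})$. Let
$\psi'$ be a dual maximizer for $\mu'$, normalized so that
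$\phi'=(\psi')^c$ has the same $\rho$-mean as $\phi$. Put
$V=\psi'(y_+)-\psi'(y_-)$. By Lemma~\ref{lem:barrier} and the optimality of
$\psi'$ and $\psi$,
\[
 \begin{split}
 \K[\psi]+\int\psi\dd\mu+m\delta-\kappa_n\delta^2
 &\le\K[\psi+\varsigma v]+\int(\psi+\varsigma v)\dd\mu'\\
 &\le\K[\psi']+\int\psi'\dd\mu'\le\K[\psi]+\int\psi\dd\mu+mV .
 \end{split}
\]
Hence $V\ge\delta/2$ and $m\le4\kappa_nV$.

By Theorem~\ref{thm:sr}, $e:=\sup_S|\phi'-\phi|\to0$ as $\theta\to0$. On
$\mathsf T(S)$, which carries $\mu'$, we have $\psi'\le\psi+e$. So almost
every pair $(x,y)$ in an optimal plan for $\mu'$ satisfies
$c(x,y)-\psi(y)\le\phi(x)+2e$. This forces $y=y_\pm$ when $\pm a(x)\ge15$.
Therefore
\[
 \phi'=c(\cdot,y_\pm)-\psi'(y_\pm)\quad\text{on }S\cap\{\pm a\ge15\},\qquad
 |\psi'(y_\pm)-10|\le e .
\]

Choose $\sigma\le Cm$ such that each layer $S\cap\{\pm a>19-\sigma\}$ has
$\rho$-mass $m$. Put $\tau=V+4\sigma$ and
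\[
 \mu_0=\mu-m\delta_{y_+}-m\delta_{y_-}+2m\delta_{y_0},\qquad
 \mu_1=\mu'-2m\delta_{y_+}+2m\delta_{y_\tau}.
\]
These measures differ only in the position of one atom. Thus
\[
 W_1(\mu_0,\mu_1)\le2m\tau\le C\kappa_nV^2 .
\]
Consider the functions
\[
 \min\{\phi,\ c(\cdot,y_0)-10-2\sigma\},\qquad
 \min\bigl\{\phi',\ c(\cdot,y_\tau)-\psi'(y_+)-(2-\tau)(2\sigma-\tau/2)\bigr\}.
\]
By \eqref{eq:ends} and \eqref{eq:middle}, the new branch of the first is
strictly smaller exactly on the two layers. The new branch of the second is
strictly smaller exactly on $S\cap\{a>19-2\sigma\}$; the choice of $\tau$
excludes the other end. Reassigning these sets to the new atoms gives optimal
plans, so the two functions are potentials for $\mu_0$ and $\mu_1$.

On the two sets $S\cap\{15\le\pm a\le18\}$, their difference takes constant
values that differ by $V$. Hence
\[
 \norm{\phi_{\mu_1}-\phi_{\mu_0}}_{L^1(\rho)}\ge C^{-1}V
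 \ge C^{-1}\sqrt n\;W_1^{1/2}(\mu_0,\mu_1).
\]
Letting $n\to\infty$ proves Theorem~\ref{thm:failure}.

\section{Comparison of the stability estimates}

The two positive results use the defect in different ways.
\begin{center}
\begin{tabular}{@{}ll@{}}
\hline
Laplacian comparison & Arbitrary sub-Riemannian manifolds\\
\hline
Integral of the defect & Supremum of the minimal defect\\
Quadratic remainder on average & Power decay of the excess\\
Truncation and summation over levels & Lifting and iteration on boxes\\
Optimal exponent $\alpha(p,Q)$ & Nonexplicit exponent, and $1/2$ can fail\\
\hline
\end{tabular}
\end{center}
The exponent in Theorem~\ref{thm:sr} comes from a compactness argument, and
we do not know its best value. In particular, Theorem~\ref{thm:failure} does
not exclude that every $\alpha<1/2$ is admissible for $p=2$ on every smooth
structure. The example is neither analytic nor two-generating. It leaves open
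whether $1/2$ holds on all Carnot groups, and also the question
of~\cite{HZsr} on smooth two-generating structures. Theorem~\ref{thm:lp}
answers the latter in the compact analytic case.

\end{document}
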